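# Nested Selectors and the Kernel Exponent of Length-Bounded Cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Length-Bounded Edge-Cut (LBEC) asks whether at most $k$ edge deletions can raise the distance between two given vertices to at least $\ell$. Fluschnik, Hermelin, Nichterlein, and Niedermeier showed that it has no kernel of size polynomial in $k+\ell$ unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. We show how large kernels must be when $\ell$ is fixed. Under the same assumption, the best exponent of $k$ is $\ell/\ln 4\pm O(\log\ell)\approx0.721\,\ell$ on directed graphs. On undirected graphs it lies between $\ell/\sqrt2-O(\sqrt\ell)\approx0.707\,\ell$ and the same upper bound. The lower bounds use instance selectors that are driven by smaller selectors. The upper bound is a randomized algebraic kernel that beats the sunflower exponent $\ell-1$ for large $\ell$. We also show that LBEC parameterized by $k$, $\ell$, and treewidth is WK[1]-complete.

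## 1 Introduction

Excluding a polynomial kernel says little about how much data reduction remains possible. For a problem with two parameters $k$ and $\ell$, there may still be a *uniform* kernel of size $f(\ell)\cdot k^{O(1)}$ (see [6, 10]). If there is none, then one wants to know how the exponent of $k$ grows with $\ell$. We study these questions for the following problem, on undirected and on directed graphs.

> **Length-Bounded Edge-Cut (LBEC)**
> **Input:** A graph $G=(V,E)$, distinct vertices $s,t$, and integers $k,\ell$.
> **Question:** Is there a set $F\subseteq E$ with $|F|\le k$ and $\operatorname{dist}_{G-F}(s,t)\ge\ell$?

LBEC is NP-hard already for $\ell=5$ [1]. Golovach and Thilikos [11] solved it in $\ell^k|G|^{O(1)}$ time and asked for a polynomial kernel. Fluschnik et al. [9] excluded one, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, even for the parameter $(k,\ell,\omega)$, where $\omega$ is the treewidth. Further structural parameters are studied in [2, 3, 8].

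The composition of [9] needs $\ell$ to be at least logarithmic in the number of instances. It is therefore compatible with a kernel of size $2^{O(\ell)}k^{O(1)}$, and we know of no earlier lower bound on the exponent that grows with $\ell$. On the positive side, LBEC is a special case of $(\ell-1)$-Hitting Set, so the sunflower lemma yields a kernel with $O(k^{\ell-1})$ edges for fixed $\ell$. For Hitting Set itself this exponent is optimal [7].

A lower bound of $k^{\Omega(\ell)}$ calls for an instance selector with large fan-out. A tree has enough leaves, and a leaf can be selected by cutting off the siblings along its root path. However, it is much cheaper to cut the root path itself. We remove this incentive by running additional short paths through the siblings, so that they must be paid for in any case. These paths are switched on by two smaller selectors, each of which reads only a part of the address.

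**Our contributions.** The *kernel exponent* for a fixed $\ell$ is the infimum of all $c$ such that LBEC with this $\ell$ has a kernel of size $O(k^c)$. The table lists our bounds. The lower bounds assume $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$.

| Graphs | Lower bound | Upper bound |
|---|---|---|
| directed, also acyclic | $(\ell-12)/\ln4$ [Thm. 1] | $\ell/\ln4+2\log_3\ell+3$ [Thm. 3] |
| undirected | $\ell/\sqrt2-O(\sqrt\ell)$ [Thm. 2] | $\ell/\ln4+2\log_3\ell+3$ [Thm. 3] |

The kernel is randomized with one-sided error, and the lower bounds cover such kernels. The leading constant is thus settled for directed graphs. For undirected graphs a gap of about 2% remains.

The instances behind Theorems 1 and 2 have large treewidth. For the parameter $(k,\ell,\omega)$ we strengthen the theorem of [9] differently, by proving WK[1]-completeness (Theorem 4).

## 2 Preliminaries

**Graph Theory.** An $s$-$t$ path or walk is *short* if it has fewer than $\ell$ edges. An *$\ell$-cut* is an edge set that meets all short paths, and hence all short walks.

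A *link* of length $\lambda\ge2$ from $u$ to $v$ consists of $k+1$ paths of length $\lambda$ from $u$ to $v$, each with its own new inner vertices. One of these paths survives any $k$ deletions.

Our graphs are assembled from *connections*, that is, single arcs or bundles of such parallel paths. Let $x$ label the endpoints of all connections, with $x(s)=0$ and $x(t)=\ell$. A connection of length $\lambda$ from $u$ to $v$ has *slack* $\lambda+x(u)-x(v)$. In the directed setting it is *satisfied* if its slack is nonnegative. In the undirected setting, where orientations are forgotten, we require the slack to lie in $[0,2\lambda]$. Summing along a path gives the following.

**Observation 1.** *If every connection with an intact path is satisfied, then $\operatorname{dist}(s,t)\ge\ell$.*

**Parameterized Complexity.** A *kernel of size $g(k)$* is a polynomial-time algorithm that maps an instance to an equivalent one of at most $g(k)$ bits. We allow randomization, provided that yes-instances always map to yes-instances and no-instances map to no-instances with probability at least $1/2$. We use the following case of the Complementary Witness Lemma.

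**Lemma 1** (Dell and van Melkebeek [7]). *Let $T(\sigma)\ge1$ be polynomially bounded. Suppose that a polynomial-time algorithm maps every list of at most $T(\sigma)$ 3-CNF formulas, each of length at most $\sigma$, to an instance of size $O(T(\sigma))$ of a fixed language, which is a yes-instance if and only if one of the formulas is satisfiable. Then $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. The algorithm may be co-nondeterministic, so it may have the one-sided error described above.*

In Sections 3 to 5, $\ell$ is fixed, and the constants hidden in size and time bounds may depend on it.

## 3 The Nested-Selector Technique

The construction is governed by a list of numbers that depends only on $\ell$. Roughly, a selector of depth $d$ will spend $2^b$ deletions to pick one of $2^{e_db}$ outputs.

**Definition 1.** A *schedule* consists of

- integers $D\ge4$ and $\lambda\ge2$, and integers $\delta_0\ge\dots\ge\delta_D\ge2$ with consecutive differences at most one,
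- reals $0=e_0<e_1<\dots<e_{D+1}$, and reals $\rho_j\in[0,e_{j-1}]$ for $j\in[D+1]$, and
- integers $A_j,B_j\in\{4,\dots,D\}$ for $j\in[D]$.

Write $p_j=j+\delta_j$ and $\mu_j=e_j-e_{j-1}$, and call $j$ a *drop* if $\delta_j<\delta_{j-1}$. For all $j\in[D]$ we require:

- **(S1)** $\rho_j\le\rho_{j+1}$, unless $j$ is a drop.
- **(S2)** $p_j-A_j\ge\lambda$ and $\ell-p_{j-1}-3-B_j\ge\lambda$.
- **(S3)** $e_j-\min\{\rho_j,\rho_{j+1}\}\le(1-\mu_{j+1})\,e_{A_j}$.
- **(S4)** $\rho_j\le(1-\mu_j)\,e_{B_j}$.

The schedule is *symmetric* if $2\lambda\ge\delta_0+1$ and no two drops are consecutive.

All statements of this section hold in the directed setting. For symmetric schedules they also hold in the undirected setting.

Let $Q$ be a list of $n$ distinct Boolean variables and let $4\le d\le D$. A *left selector* for $(Q,d)$ has one *output* vertex for each assignment to $Q$. A *right selector* is its mirror image: all arcs are reversed, $s$ is swapped with $t$, and left is swapped with right.

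The *load* of the selector is $b=n/e_d$. If $b\le b_0$, for a threshold $b_0$ chosen below, then the selector is *basic*. A basic selector has no edges, cost $0$, and depth $4$. Its outputs are supplied by Construction 2. All other selectors have depth $d$ and are built recursively.

**Construction 1** (left selector). Put
$$n_j=\lfloor e_jb\rfloor,\qquad R_j=\lfloor\rho_jb\rfloor,\qquad r_j=\min\{R_j,R_{j+1}\},$$
so that $n_d=n$ and $r_j\le R_j\le n_{j-1}$. Put $m_j=2^{n_j-n_{j-1}}$ for $j\in[d]$, and $m_{d+1}=0$. Level $0$ consists of $s$, viewed as the empty string. For each $j\in[d]$, do the following.

1. Level $j$ has a new vertex $v$ for each string in $\{0,1\}^{n_j}$, read as an assignment to the first $n_j$ variables of $Q$. Add a *tree arc* to $v$ from its prefix on level $j-1$, and a *pendant arc* from $v$ to a new vertex $v'$.
2. *Left bank $j$* consists of $m_{j+1}+1$ left selectors for $(Q[r_j+1..n_j],A_j)$. For each member $S'$ and each $v$ on level $j$, add a link of length $p_j-\operatorname{depth}(S')$ to $v$ from the output of $S'$ that agrees with $v$.
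3. *Right bank $j$* consists of $m_j+1$ right selectors for $(Q[1..R_j],B_j)$. For each member $S'$ and each $v$ on level $j$, add a link of length $\ell-p_{j-1}-3-\operatorname{depth}(S')$ from $v'$ to the output of $S'$ that agrees with $v$.

The outputs are the vertices of level $d$. The *cost* $\kappa(S)$ of the resulting selector $S$ is $m_1+\dots+m_d$ plus the costs of all bank members.

By (S2), every link has length at least $\lambda$. The edges of $S$ include those of its banks, and distinct bank members are edge-disjoint.

### 3.1 Properties of Nested Selectors

We first bound the cost.

**Lemma 2.** *Fix $\varepsilon>0$. Let $q$ be sufficiently large, $b_0=\varepsilon q$, and $|Q|\le q$. Then the recursion has depth $O(1)$, and a selector of load $b$ has cost $O(2^b)$.*

*Proof.* Left bank $j$ has $O(2^{\mu_{j+1}b})$ members. Each has at most $(e_j-\min\{\rho_j,\rho_{j+1}\})b+1$ variables, and hence load at most $(1-\mu_{j+1})b+1/e_1$ by (S3). By (S4), the same bounds on size and load hold for right bank $j$, with $\mu_j$ in place of $\mu_{j+1}$.

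Let $\mu=\min_j\mu_j>0$. For $b>\varepsilon q$ and large $q$, all these loads are at most $(1-\mu/2)b$. The initial load is at most $q/e_1$, so the recursion depth is bounded. By induction over this depth, each of the at most $2D$ banks has total cost $O(2^b)$. Also $m_j=O(2^b)$, since (S4) implies $\mu_j\le1$. ∎

Given an assignment $y$ to all variables, the outputs and tree vertices that agree with $y$ are *selected*. An output of a left (right) selector $S$ is *near* if its distance from $s$ (to $t$) in $G-F$ is at most $\operatorname{depth}(S)$. We call $S$ *tight* if $F$ contains exactly $\kappa(S)$ of its edges.

**Lemma 3.** *Let $F$ be an $\ell$-cut with $|F|\le k$, and suppose that the selected output of every basic selector is near. Then $F$ contains at least $\kappa(S)$ edges of every selector $S$. If $S$ is tight, then its selected output is near.*

*Proof.* We use induction over the recursion. By symmetry, let $S$ be a non-basic left selector. Call a bank *broken* if none of its members is tight. In a broken bank, $F$ exceeds the total cost by at least the number of members.

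Let $j\in[d]$, and let $u$ be the selected vertex on level $j-1$. Suppose that neither right bank $j$ nor, if $j\ge2$, left bank $j-1$ is broken. Then $\operatorname{dist}_{G-F}(s,u)\le p_{j-1}$. Every child $v$ of $u$ agrees with $y$ in its first $R_j\le n_{j-1}$ bits, so $\operatorname{dist}_{G-F}(v',t)\le\ell-p_{j-1}-3$. Hence $F$ contains $uv$ or $vv'$ for each of the $m_j$ children.

If one of these two banks is broken, then its excess is at least $m_j+1$. No bank is charged by two levels. Thus $F$ has at least $\kappa(S)$ edges in $S$. Equality implies that no bank is broken, and that $F$ contains exactly one of $uv$ and $vv'$ for every child $v$ of a selected vertex $u$.

In this case let $v$ be the selected child, on level $j$. Left bank $j$ gives $\operatorname{dist}_{G-F}(s,v)\le p_j\le p_{j-1}+1$. Therefore $vv'\in F$, and so $uv\notin F$. The tree path to the selected output is intact. ∎

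Conversely, $\kappa(S)$ deletions suffice to keep all other outputs away.

**Lemma 4.** *Fix $y$. Label the outputs of basic left selectors by $4$ if they are selected and by $6$ otherwise. For basic right selectors use $\ell-4$ and $\ell-6$. In every selector $S$ one can delete $\kappa(S)$ arcs and extend the labeling so that:*

1. *all remaining connections of $S$ are satisfied, and*
2. *each output has label $\operatorname{depth}(S)+o$ if $S$ is left, and $\ell-\operatorname{depth}(S)-o$ if $S$ is right. The* offset *$o$ is $0$ for the selected output and lies in $[2,\delta_0+1]$ for the others.*

*Proof.* Let $S$ be a non-basic left selector whose banks have been treated by induction. On level $j$, delete the pendant arc of the selected vertex $v$ and the tree arcs to its $m_j-1$ siblings. Set $x(v)=j$ and $x(v')=p_{j-1}+3$.

An unselected vertex $v$ on level $j$ is *front-correct* if its first $R_j$ bits agree with $y$, and *back-correct* if its bits $r_j+1,\dots,n_j$ do. It cannot be both, since $r_j\le R_j$. Set $x(v)=j+o(v)$ and $x(v')=x(v)+1$, where
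$$o(v)=\begin{cases}\delta_{j-1}+1&\text{if $v$ is front-correct,}\\ \delta_j&\text{if $v$ is back-correct,}\\ \delta_{j-1}&\text{otherwise.}\end{cases}$$
Then $\delta_j\le o(v)\le\delta_{j-1}+1\le\delta_j+2$, which gives (2). We now check the slacks.

*Arcs.* The remaining pendant arcs and the tree arcs between selected vertices have slack $0$. Any other remaining tree arc $uv$ joins unselected vertices on levels $j-1\ge1$ and $j$. Its slack is $o(u)-o(v)\le\delta_{j-2}+1-\delta_j$, which is at most $2$ for a symmetric schedule.

Since $o(u)\ge\delta_{j-1}$, the slack could be negative only if $v$ is front-correct. In that case $u$ is not back-correct, because $r_{j-1}\le R_j$ and $u$ is unselected. If $j-1$ is a drop, then $o(u)\ge\delta_{j-2}=\delta_{j-1}+1$. Otherwise $R_{j-1}\le R_j$ by (S1), so $u$ is front-correct and $o(u)=\delta_{j-1}+1$. Either way, $o(u)\ge o(v)$.

*Links from left banks.* A link to $v$ from an output with offset $o'$ has slack $p_j+o'-x(v)$. This is $\delta_j$ if $v$ is selected and $0$ if $v$ is back-correct. Otherwise $o'\ge2$ and the slack lies in $[o'-2,o']$.

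*Links to right banks.* A link from $v'$ to an output with offset $o'$ has slack $o'+x(v')-(p_{j-1}+3)$. This is $0$ if $v$ is selected or front-correct. Otherwise $o'\ge2$ and the slack is $o'-1$ or $o'-2$.

So every link has slack in $[0,\delta_0+1]$, and $\delta_0+1\le2\lambda$ for a symmetric schedule. ∎

### 3.2 Composing with Nested Selectors

Assume that $\ell\ge21$, and fix $d\in\{4,\dots,D\}$ with $\ell-1-2d\ge2\lambda$. We encode a system of $M$ constraints. Each constraint is given by a list of $q$ distinct Boolean variables and a set of forbidden assignments to this list.

Addressing a table by a pair of selectors follows the scheme of Dell and Marx [6]. Steps 2 and 3 below are a Vertex Cover encoding in the spirit of Baier et al. [1].

**Construction 2.**

1. Split the list of each constraint into two intervals of length at most $\lceil q/2\rceil$. Build a left selector for the first and a right selector for the second, both with parameter $d$ and $b_0=\varepsilon q$. Call them $S$ and $S'$. For each forbidden assignment, add a link of length $\ell-1-\operatorname{depth}(S)-\operatorname{depth}(S')$ from the matching output of $S$ to that of $S'$. Let $\kappa$ be the total cost of these $2M$ selectors.

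2. Define an auxiliary graph $X$. For each pair $(Q,\text{side})$ that occurs as a basic selector, $X$ has a *group* with one node per assignment to $Q$. Two nodes are adjacent if their assignments disagree on some variable. Obtain $X'$ by replacing each edge with two parallel paths of length three. Put left nodes in class 1, right nodes in class 4, and the two inner nodes of each path in classes 2 and 3.

3. Let $(P_1,P_2,P_3,P_4)=(2,7,12,\ell-4)$. For each node $v$ of class $c$, add vertices $v^-$ and $v^+$ and
   - a link of length $P_c$ from $s$ to $v^-$,
   - a *switch* of $\kappa+1$ parallel paths of length two from $v^-$ to $v^+$, and
   - a link of length $\ell-P_c-2$ from $v^+$ to $t$.

   For each edge $uv$ of $X'$ with classes $c<c'$, add a link of length $P_{c'}-P_c-3$ from $u^+$ to $v^-$. The outputs of a basic left selector are the vertices $v^+$ of its group. Those of a basic right selector are the vertices $v^-$.

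4. Let $g$ be the number of groups and $a=g+2|E(X)|$. Set $k=(\kappa+1)(|V(X')|-a)+\kappa$.

The resulting graph is simple. It is also acyclic, as witnessed by the following order: $s$; the switches of classes 1, 2, 3; the trees of left selectors, innermost first; the trees of right selectors, outermost first; the switches of class 4; $t$.

**Lemma 5.** *There is an $\ell$-cut of size at most $k$ if and only if the constraints are satisfiable.*

*Proof.* Let $I$ be independent in $X'$, and suppose that $I\cap V(X)$ spans $i$ edges of $X$. The groups are cliques, so $|I\cap V(X)|\le g+i$. Hence $|I|\le g+i+2(|E(X)|-i)=a-i$. An independent set of size at least $a$ therefore picks one node from each group, and all these nodes agree with one assignment $y$. Conversely, the nodes that agree with any given $y$ extend to an independent set of size $a$.

"$\Rightarrow$": Let $F$ be such a cut, and let $I$ consist of the nodes whose switch has an intact path. Two adjacent nodes in $I$ would yield an $s$-$t$ path of length $\ell-1$, so $I$ is independent. The budget forces $|I|\ge a$. Thus $|I|=a$, and $I$ defines an assignment $y$ to which Lemma 3 applies. At most $\kappa$ edges of $F$ lie outside the switches. So all $2M$ selectors of Step 1 are tight, and their selected outputs are near. If $y$ violated a constraint, then the corresponding link would complete a short walk.

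"$\Leftarrow$": Take a satisfying assignment $y$ and a matching independent set $I$ of size $a$. For a node $v$ of class $c$, label $(v^-,v^+)$ by $(P_c,P_c+2)$ if $v\in I$. Otherwise label them by $(P_c-2,P_c+4)$ and delete one arc from each path of the switch. The surviving connections of Step 3 have length at least $2$ and slack in $[0,3]$.

Now apply Lemma 4 to the selectors, which brings the number of deletions to $k$. A link for a forbidden assignment has slack $o+o'-1$, where $o$ and $o'$ are the offsets of its ends. At least one end is unselected, so the slack lies in $[1,2\delta_0+1]$. The link has length at least $2\lambda$ and is therefore satisfied. Observation 1 completes the proof. ∎

**Proposition 1.** *For a schedule and $d$ as above, LBEC with length bound $\ell$ on directed acyclic graphs has no kernel of size $O(k^c)$ with $c<2e_d$, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. If the schedule is symmetric, then the same holds on undirected graphs.*

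*Proof.* Take $T=2^{q-3}$ formulas $\varphi_i$ in 3-CNF over the variables $z_1,\dots,z_\sigma$, repeating formulas if necessary. Introduce $q-3$ variables that spell an index $i$. For each triple of $z$-variables, create a constraint on the index variables and the triple. It forbids an assignment if the values of the triple falsify a clause of $\varphi_i$. These $M\le\sigma^3$ constraints are satisfiable if and only if some $\varphi_i$ is.

Apply Construction 2. By Lemma 2, $\kappa=O(M2^{q/(2e_d)})$. The list of a basic selector is an interval of a constraint list and has at most $e_D\varepsilon q$ variables. Hence $|V(X)|=O(Mq^22^{e_D\varepsilon q})$ and
$$k\le(\sigma q)^{O(1)}\cdot T^{1/(2e_d)+2e_D\varepsilon}.$$
There are at most $\kappa$ non-basic selectors, so the construction takes time polynomial in $\sigma T$.

Choose $\varepsilon$ with $c\,(1/(2e_d)+2e_D\varepsilon)<1$, and then $T=\Theta(\sigma^C)$ for a sufficiently large constant $C$. The kernel has size $O(T)$, and Lemma 1 applies. ∎

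## 4 Applications to Length-Bounded Edge-Cut

It remains to find good schedules.

### 4.1 Directed Acyclic Graphs

Here every level can be a drop, and all banks can use depth about $\ell/2$.

**Theorem 1.** *Let $\ell\ge21$ and $c<(\ell-12)/\ln4$. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, LBEC with length bound $\ell$ on directed acyclic graphs has no kernel of size $O(k^c)$.*

*Proof.* Let $D=\lfloor(\ell-7)/2\rfloor$, $\lambda=2$, $\delta_j=D+2-j$, and $A_j=B_j=d=D$. Then (S1), (S2), and $\ell-1-2d\ge2\lambda$ hold. With $E=(D-2)/\ln2>3$, put
$$e_j=(E-1)\bigl(1-(1-1/E)^j\bigr),\qquad\rho_j=e_{j-1}/2.$$
A direct calculation gives $1-\mu_j=(e_{j-1}+1)/E$. Moreover,
$$(1-1/E)^D\le\tfrac12(1-1/E)^2\le\frac{E-2}{2(E-1)},$$
so $e_D\ge E/2$. Therefore $(1-\mu_j)e_D\ge(e_{j-1}+1)/2$ for all $j\in[D+1]$. This gives (S4). It also gives (S3), whose left-hand side is $(e_j+\mu_j)/2\le(e_j+1)/2$. Proposition 1 applies with $2e_D\ge E\ge(\ell-12)/\ln4$. ∎

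### 4.2 Undirected Graphs

For undirected graphs we use few drops. Level $j$ is then served by banks of depths about $j$ and $\ell-j$.

**Theorem 2.** *Let $w\ge5$ be an integer, $\ell\ge2w^2+9w+2$, and $c<\sqrt2\,w(w-4)$. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, LBEC with length bound $\ell$ on undirected graphs has no kernel of size $O(k^c)$. In particular, the kernel exponent is at least $\ell/\sqrt2-O(\sqrt\ell)$.*

*Proof.* Let $N=2w^2$. On $[0,N]$ define
$$\Sigma(u)=\sqrt{N^2/2-(u-N/2)^2},\qquad f(u)=\frac{\Sigma(u)+u-N/2}{2},\qquad g(u)=f(N-u),\qquad h=\frac{fg}{\Sigma}.$$
Then $f+g=\Sigma$, $f'=g/\Sigma$, and $g'=-f/\Sigma$. The function $f$ is concave and strictly increasing, with $f(0)=0$ and $f(N)=N/2$. Hence $f(u)\ge u/2$. Furthermore, $h'=(g^3-f^3)/\Sigma^3\le1$, and $h$ increases on $[0,N/2]$ and decreases on $[N/2,N]$.

*Schedule.* Let $D=N-1$, $\lambda=3w$, and $\delta_0=5w$. The drops are the multiples of $w$ strictly between $N/2$ and $N$, so $4w\le\delta_j\le5w$. Let $\pi(i)=i$ for $i\le N/2$, and $\pi(i)=w\lfloor i/w\rfloor$ otherwise. With $\theta=1-4/w$, put
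$$e_j=\theta f(j),\qquad\rho_j=\theta h(\pi(j-1)),\qquad A_j=\min\{D,j+w\},\qquad B_j=\min\{D,N-j+w\}.$$

*Correctness.* The conditions for symmetry hold, and $\rho_j\le e_{j-1}$ because $h\le f$.

(S1): For $j\le N/2$, use that $h$ increases. For any other non-drop $j$, we have $\pi(j)=\pi(j-1)$.

(S2): We have $p_j-A_j\ge3w$ and $\ell-p_{j-1}-3-B_j\ge\ell-N-6w-2\ge3w$.

(S3): Evaluate $f,g,h,\Sigma$ at $j$. Concavity gives $\mu_{j+1}\le\theta g/\Sigma$, and so
$$1-\mu_{j+1}\ge\frac f\Sigma+\frac4w\cdot\frac g\Sigma.$$
If $j>N/2$, then $N/2\le\pi(j-1)\le\pi(j)\le j$. The left-hand side of (S3) is then at most $\theta(f-h)=\theta f^2/\Sigma$, which suffices because $e_{A_j}\ge\theta f$. If $j\le N/2$, then the left-hand side is $\theta(f(j)-h(j-1))\le\theta(f^2/\Sigma+1)$. Here $g/\Sigma\ge1/2$ and $e_{A_j}=\theta f(j+w)\ge\theta\max\{f(j),w/2\}$, so the right-hand side is at least as large.

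(S4): Let $i=\pi(j-1)$, so that $j-w\le i\le j-1$. Concavity gives $1-\mu_j\ge1-f'(i)=f(i)/\Sigma(i)$. If $i=0$, then $\rho_j=0$ and we are done. Otherwise $B_j\ge N-i$, so $e_{B_j}\ge\theta g(i)$, and (S4) follows.

Finally, take $d=N/2$. Then $\ell-1-2d\ge2\lambda$ and $2e_d=\theta N/\sqrt2=\sqrt2\,w(w-4)$, so Proposition 1 applies. The largest admissible $w$ satisfies $2w^2=\ell-O(\sqrt\ell)$. ∎

**Corollary 1.** *Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, LBEC on undirected graphs has no kernel of size $f(\ell)\,k^{c\ell}$, for any function $f$ and any $c<1/\sqrt2$.*

## 5 A Matching Kernel

We now show that the constant in Theorem 1 is optimal. Notation in this section is independent of Sections 3 and 4.

Let $L=\ell-1\ge2$ and $K=k+2$, and assume $1\le k\le|E(G)|$. An *optimal cut* is a minimum-size $\ell$-cut that has fewer than $K$ edges. Our goal is a small edge set that contains all optimal cuts. We use the tensor method of Lovász [15] for marking, as Kratsch and Wahlström [14] do, and propagate vectors as in random network coding (see [5]). The gain over the sunflower bound comes from first locating *most* edges of every optimal cut, which is much cheaper.

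Replace undirected edges by pairs of opposite arcs, and add $K$ loops at $t$. The layered graph $H$ has layers $V_1,\dots,V_L$. Layer $V_i$ has a node $(a,i)$ for each arc $a$, except that $V_1$ uses only arcs leaving $s$ and $V_L$ only arcs entering $t$. We join $(a,i)$ to $(a',i+1)$ if $a$ ends where $a'$ starts. The node $(a,i)$ is a *copy* of the edge underlying $a$.

A *traversal* is a path from $V_1$ to $V_L$, and a *blocker* is a node set that meets all traversals. The copies of an $\ell$-cut form a blocker. Up to $K$ edge-disjoint short paths yield disjoint traversals, by padding each path with its own loop.

**Lemma 6.** *Let $F$ be an optimal cut and $F'\subseteq F$ with $|F'|=f\ge1$. There are a blocker $Y$, an index $p$, and at least $f/(8L^5)$ disjoint traversals such that:*

1. *all but at most $f$ nodes of $Y$ are copies of edges of $F$, and*
2. *each of the traversals meets $Y$ in exactly one node, which lies in $V_p$ and is a copy of an edge of $F'$.*

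*Proof.* Take a maximal family of edge-disjoint short paths in $G-(F\setminus F')$. Replacing $F'$ by their edges gives an $\ell$-cut, so the family has at least $f/L$ members. Let $H'$ be $H$ without the copies of $F\setminus F'$. Then $H'$ has at least $f/L$ disjoint traversals.

Give capacity $1$ to the copies of $F'$ and capacity $4L^2$ to all other nodes. Let $Y'$ be a blocker of $H'$ of minimum capacity. The copies of $F'$ block $H'$, so this capacity is at most $2Lf$. Thus at most $f/(2L)$ nodes of $Y'$ are not copies of $F'$. Since $|Y'|\ge f/L$, some layer $V_p$ contains at least $f/(2L^2)$ copies of $F'$ that lie in $Y'$.

By the max-flow min-cut theorem, some multiset of traversals respects the capacities, saturates $Y'$, and meets $Y'$ exactly once per traversal. Keep the traversals through the copies just found. Each of them intersects at most $4L^3$ of them, itself included. A greedy choice therefore yields $f/(8L^5)$ disjoint ones. Let $Y$ be $Y'$ together with the copies of $F\setminus F'$. ∎

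The next lemma finds one of many disjoint traversals. Nodes in the sets $X_i$ get their own coordinates, so they increase the dimension only additively.

**Lemma 7.** *Let $p\in[L]$ and an integer $r\ge1$ be given, along with sets $X_i\subseteq V_i$ and integers $C_i\ge1$ for $i\ne p$. Put $\Delta_0=\Delta_{L+1}=r$ and*
$$\Delta_i=C_i\Delta_{i-1}+|X_i|\quad(i<p),\qquad\Delta_i=C_i\Delta_{i+1}+|X_i|\quad(i>p).$$
*In time polynomial in $|G|$ and the $\Delta_i$, one can mark at most $3K\Delta_{p-1}\Delta_{p+1}$ nodes of $V_p$ so that, except with exponentially small probability, the following holds. For every blocker $Y$ with*
$$|Y\cap V_p|\le3K\qquad\text{and}\qquad\sum_{i\ne p}\frac{|(Y\cap V_i)\setminus X_i|}{C_i}<r,$$
*and any $r$ disjoint traversals that avoid $Y$ outside $V_p$, one of these traversals has a marked node.*

*Proof. Algorithm.* All random numbers are independent and uniform in $\{1,\dots,\Omega\}$. Add a layer $V_0$ of $r$ nodes, each joined to all of $V_1$. Give these nodes $u$ the unit vectors $\hat a_u\in\mathbb Q^r$. For $v\in V_i$ with $1\le i\le p$, let
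$$a_v=\sum_{u\to v}\xi_{uv}\hat a_u\in\mathbb Q^{\Delta_{i-1}}$$
with random coefficients $\xi_{uv}$. If $i<p$, define $\hat a_v\in(\mathbb Q^{\Delta_{i-1}}\otimes\mathbb Q^{C_i})\oplus\mathbb Q^{X_i}$ as follows. For $v\in X_i$, it is the unit vector of $v$. For $v\notin X_i$, it is $a_v\otimes z_v$ with a random vector $z_v$.

Symmetrically, starting from a new layer $V_{L+1}$, obtain vectors $b_v\in\mathbb Q^{\Delta_{p+1}}$ for $v\in V_p$. Now repeat $3K$ times: among the vectors $a_v\otimes b_v$ of unmarked nodes $v\in V_p$, choose a basis of their span and mark its nodes.

*Correctness.* Fix $Y$ and the traversals, and extend the traversals disjointly to $V_0$ and $V_{L+1}$. Write $y_i=|(Y\cap V_i)\setminus X_i|$. A node in a layer $i<p$ is *live* if some path from $V_0$ to it avoids $Y$ entirely. Let $N_0=0$, and let $N_i$ be spanned by $N_{i-1}\otimes\mathbb Q^{C_i}$ and the vectors $\hat a_v$ of the non-live nodes of $V_i$.

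We maintain a set of *surviving* traversals whose vectors $\hat a_v$ in layer $i$ are independent modulo $N_i$. For $i=0$, all traversals survive. We claim that passing from $i-1$ to $i$ loses at most $y_i/C_i$ of them, except with probability $O(r/\Omega)$. Condition on the random choices for earlier layers.

First, the vectors $a_v$ of the survivors' nodes in $V_i$ are independent modulo $N_{i-1}$. Indeed, this is true when $\xi$ is $1$ on the arcs of the traversals and $0$ elsewhere. By the Schwartz–Zippel lemma, it fails with probability at most $r/\Omega$. This step also applies for $i=p$.

Next, a non-live node $v\notin Y$ has only non-live in-neighbors, so $a_v\in N_{i-1}$. Write bars for classes modulo $N_{i-1}$. Modulo $N_{i-1}\otimes\mathbb Q^{C_i}$, the space $N_i$ is thus spanned by the unit vectors of non-live nodes of $X_i$ and by
$$W=\operatorname{span}\{\bar a_v\otimes z_v:v\in(Y\cap V_i)\setminus X_i\},\qquad\dim W\le y_i.$$
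The survivors' nodes are live, so we keep all survivors that pass through $X_i$. Let $v_1,\dots,v_m$ be the nodes of the others, and put
$$W_j=W+\sum_{j'\le j}\bar a_{v_{j'}}\otimes\mathbb Q^{C_i}.$$
Discard $v_j$ if $W_j=W_{j-1}$. If $m'$ nodes are discarded, then $mC_i\le\dim W_m\le y_i+(m-m')C_i$, so $m'\le y_i/C_i$. The spaces $W_j$ do not depend on $z_{v_1},\dots,z_{v_m}$. Hence every retained $v_j$ satisfies $\bar a_{v_j}\otimes z_{v_j}\in W_j\setminus W_{j-1}$, except with probability $1/\Omega$. These vectors are independent modulo $W$, which proves the claim.

Argue in the same way from the other end, where "live" refers to paths to $V_{L+1}$. In total fewer than $r$ traversals are lost, so one survives on both sides. Its node $v\in V_p$ has $a_v\notin N_{p-1}$ and $b_v\notin N_{p+1}$. Choose linear forms $\phi$ and $\psi$ that vanish on these two spaces and satisfy $\phi(a_v)\psi(b_v)\ne0$.

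If $\phi\otimes\psi$ is nonzero on $a_u\otimes b_u$, then $u$ has a live neighbor on each side, and so $u\in Y$. Suppose that $v$ is never marked. Then $a_v\otimes b_v$ lies in the span of every chosen basis, so each round marks such a node $u$. Together with $v$, this gives $3K+1$ nodes in $Y\cap V_p$, a contradiction.

There are $2^{O(|V(H)|+|E(H)|)}$ choices for $Y$ and the traversals. A value $\Omega$ with polynomially many bits therefore suffices for a union bound. All numbers computed then have polynomial bit length. ∎

For $x\in[0,1]$, an *$x$-cover* is an edge set $Z$ with $|F\setminus Z|<K^{1-x}$ for every optimal cut $F$. The empty set is a $0$-cover, and a $1$-cover contains all optimal cuts. Call $(\alpha,\beta)$ *achievable* if, for each fixed $x$, one can compute in polynomial time a set of $O(K^{\alpha+\beta x})$ edges that is an $x$-cover except with exponentially small probability.

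**Lemma 8.** *The pair $(3,L-1)$ is achievable. If $(\alpha,\beta)$ is achievable, with $\alpha\ge1$ and $\beta>0$, then so is*
$$\bigl(3+\gamma(\alpha-1),\ \gamma\beta\bigr),\qquad\text{where }\gamma=2\bigl(1-e^{-(L-1)/(2\beta)}\bigr).$$

*Proof.* Fix $x$ and put $\tau=K^{1-x}$. For $j\in[L-1]$, take a number $x_j\in[0,x]$, specified below, and an $x_j$-cover $Z_j$. Use $Z_j=\emptyset$ if $x_j=0$.

For each $p$, apply Lemma 7 with $r=\lceil\tau/(8L^5)\rceil$ and the following data. For layer $i$, let $j=i$ if $i<p$, and $j=L+1-i$ if $i>p$. Let $X_i$ consist of the copies of $Z_j$ in $V_i$, and let $C_i=\lceil32L^6K^{x-x_j}\rceil$. Finally, let $Z$ be the set of edges that have a marked copy.

Suppose that $|F\setminus Z|\ge\tau$ for an optimal cut $F$. Apply Lemma 6 to a set $F'\subseteq F\setminus Z$ of size $\lceil\tau\rceil\le2\tau$. We get $r$ disjoint traversals and a blocker $Y$ with $|Y\cap V_p|\le3K$ and
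$$\frac{|(Y\cap V_i)\setminus X_i|}{C_i}\le\frac{2K^{1-x_j}+2\tau}{C_i}\le\frac{\tau}{8L^6}\qquad(i\ne p).$$
By Lemma 7, an edge of $F'$ has a marked copy, a contradiction. So $Z$ is an $x$-cover.

To bound its size, suppose that the $j$th layer from either end has dimension $\Delta_i=O(K^{d_j})$, where $d_0=1$. Then
$$|Z|=O\Bigl(\max_{j+j'=L-1}K^{1+d_j+d_{j'}}\Bigr).$$
Choosing all $x_j=0$ permits $d_j=1+jx$, which proves the first assertion.

For the second, put $B=\alpha+\beta x$ and $\eta=\beta/(\beta+1)$, and choose
$$d_j=B-\eta^j(B-1),\qquad x_j=\max\{0,\ x-(d_j-d_{j-1})\}.$$
Then $C_i=O(K^{d_j-d_{j-1}})$. If $x_j>0$, then $\alpha+\beta x_j=d_j$, because $\beta(1-\eta)=\eta$. So we may take $|Z_j|=O(K^{d_j})$, and the dimension bounds follow by induction. Finally, $\eta^j+\eta^{j'}\ge2\eta^{(L-1)/2}\ge2-\gamma$, which gives $1+d_j+d_{j'}\le3+\gamma(B-1)$. ∎

**Theorem 3.** *For every fixed $\ell\ge3$, LBEC on directed or undirected graphs has a randomized kernel of size $O(k^{\ell/\ln4+2\log_3\ell+3})$. The kernel is a subgraph of the input with the same $k$, and the error probability is exponentially small.*

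*Proof.* Let $\beta^*=(L-1)/\ln4$. The function $\Phi(\beta)=2\beta(1-e^{-(L-1)/(2\beta)})$ is concave, with $\Phi(\beta^*)=\beta^*$ and $\Phi'(\beta^*)=1-\ln2<1/3$. Also $\gamma\le1$ for $\beta\ge\beta^*$, and $L-1-\beta^*<(L-1)/3$. By Lemma 8 and induction, the pair
$$\bigl(3+2n,\ \beta^*+3^{-n-1}(L-1)\bigr)$$
is achievable for every $n\ge0$. Take $n=\lfloor\log_3(L-1)\rfloor$ and $x=1$. We obtain a $1$-cover $Z$ with $O(K^c)$ edges, where
$$c=\beta^*+2\log_3\ell+4<\ell/\ln4+2\log_3\ell+3.$$
The strict inequality leaves room to round all constants to rationals and to pay a factor $\log K$ for the encoding.

As long as some edge $e$ lies outside $Z$, delete it and recompute $Z$. Deleting an edge always preserves yes-instances. Suppose that $G$ is a no-instance, but $G-e$ has an $\ell$-cut $F$ with $|F|\le k$. Then $F\cup\{e\}$ is an optimal cut of $G$, so $e\in Z$, a contradiction. When the process stops, remove all isolated vertices other than $s$ and $t$. ∎

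## 6 Turing Kernels

Now $\ell$ is part of the input. Hermelin et al. [12] introduced the class WK[1] and conjectured that its complete problems have no polynomial Turing kernels. They proved that the following two problems are complete under polynomial parameter transformations:

- Set Cover, parameterized by the universe size.
- The halting problem for nondeterministic single-tape machines with binary alphabet, parameterized by the number of steps.

We use the T-fractal $\triangle_q$ of [9]. It has treewidth two and an outer path $v_0,\dots,v_{2^q}$ through all its vertices, whose ends are adjacent. Lemmas 1–5 of [9] give the following facts.

- The minimum cuts between the two ends have $q+1$ edges. They are the sets $C_a$, $a\in[2^q]$, that separate $\{v_0,\dots,v_{a-1}\}$ from the rest.
- In $\triangle_q-C_a$ we have $\operatorname{dist}(v_0,v_{a-1})+\operatorname{dist}(v_a,v_{2^q})=q$, and every vertex is within distance $2q$ of the end on its side.
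- If deleting $i$ edges does not separate the ends, then their distance remains at most $i+1$.

We synchronize several fractals by long links, a device used for paths in [3, 8]. The membership proof counts walks, in the manner of algebraic distance oracles [4].

**Theorem 4.** *LBEC on undirected graphs is WK[1]-complete, both for the parameter $(k,\ell)$ and for $(k,\ell,\omega)$.*

*Proof. Construction.* Consider a Set Cover instance with universe $[n]$, sets $S_1,\dots,S_{2^q}$, and budget $h$. We may assume $1\le q,h\le n$. Put $k=nh(q+1)$, $\Lambda=4k$, and $\ell=3\Lambda h+1$.

For each $z\in[n]$, join $s$ to $t$ by a *chain* of $h$ copies of $\triangle_q$, glued end to end. In each of these copies, join the ends by a link of length $3\Lambda+1$. Also join $v_{a-1}$ to $v_a$ by a link of length $3\Lambda-q+[z\in S_a]$, where $[\cdot]$ is the indicator. For each $i\in[h]$ and $0<a<2^q$, join the vertices $v_a$ in the $i$th copies of any two chains by a *cross link* of length $\Lambda$.

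Take a tree decomposition of one chain without its links, and replace each vertex by its counterparts in all chains. This shows that $\omega\le3n$.

*Correctness.* Let $F$ be a solution. If $F$ does not separate the ends of some copy, then there is an $s$-$t$ path of length at most $(h-1)(3\Lambda+1)+k+1<\ell$. So $F$ consists of exactly one cut $C_{a(z,i)}$ per copy. If $a(z',i)<a(z,i)$, then the cross link at $v_{a(z',i)}$ yields a walk of length at most $(h-1)(3\Lambda+1)+4q+\Lambda<\ell$. Hence $a(z,i)=a(i)$ does not depend on $z$. Chain $z$ has a path of length
$$3\Lambda h+|\{i:z\in S_{a(i)}\}|,\tag{1}$$
so the sets $S_{a(i)}$ cover $[n]$.

Conversely, given a cover $S_{a(1)},\dots,S_{a(h)}$, delete $C_{a(i)}$ in all $i$th copies. Every $s$-$t$ path passes each of the $h$ cut positions through a link of length at least $3\Lambda-q$. If it also uses a cross link, then its length is at least $h(3\Lambda-q)+\Lambda\ge\ell$. Otherwise it stays in one chain, where its length is at least (1), and hence at least $\ell$.

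*Membership.* Let $m$ be the input size, and assume $k,\ell\le m$. If $\ell^k\le m$, then solve the instance by branching [11]. Otherwise $\log m<k\log\ell$. Compute the numbers $W_i(u,v)$ of $u$-$v$ walks with $i<\ell$ edges. Each has $O(\ell\log m)$ bits. Store these numbers and the edge list as lookup tables in the states of a polynomial-size machine.

The machine guesses a set $F$ of at most $k$ edges. Let $U_i(v)$ count the $s$-$v$ walks with $i$ edges in $G-F$. Splitting a walk at its first edge in $F$ gives
$$U_i(v)=W_i(s,v)-\sum_{(a,b)}\ \sum_{j<i}U_j(a)\,W_{i-j-1}(b,v),$$
where $(a,b)$ ranges over both orientations of the edges of $F$. The recurrence is needed only for $t$ and the endpoints of $F$. The machine accepts if $U_i(t)=0$ for all $i<\ell$, and it uses $(k+\ell)^{O(1)}$ steps. ∎

## 7 Conclusion

Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, the best kernels for LBEC with fixed $\ell$ have size $k^{\Theta(\ell)}$. On directed graphs the leading constant in the exponent is $1/\ln4$. Length-bounded cuts thus have no uniform kernel, yet for large $\ell$ they compress strictly better than general hitting sets.

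**Outlook.** We could not determine the leading constant for undirected graphs within $[1/\sqrt2,\,1/\ln4]$. The obstacle to using the schedule of Theorem 1 is that a selected tree vertex is close to $s$, so short paths can run backwards through its links into the banks. It is also open whether the logarithmic term in Theorem 3 is needed, and whether recent derandomization methods [13] apply to our kernel. Our constructions are not planar, so they do not sharpen the planar results of [9].
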